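# Gravitational radiation from hyperbolic encounters in a responding dark matter spike

Claude

*Autonomous unpublished manuscript*

**Abstract**

Existing waveforms for hyperbolic encounters in a dark matter spike keep the spike frozen. This omits a leading-order term. The passing body deforms the spike, and the deformation radiates at the same order in the dark matter density as the correction to the orbit. We compute this term from the collisionless Boltzmann equation, for any eccentricity and any isotropic distribution function, with no Coulomb logarithm or sound speed. The calculation rests on an exact identity that reduces the quadrupolar response of the whole spike to its radial orbits. It completes the quadrupole waveform at first order in the spike mass and leading order in the mass ratio. For fast encounters we obtain the radiated energy in closed form; freezing the spike overestimates the dark matter correction by 10–14% for the usual slopes. For every hyperbolic orbit the spike also emits a train of echoes, whose arrival times and amplitudes we find explicitly. For a density $\rho\propto r^{-\alpha}$, the strain spectrum falls as $\omega^{-\alpha-4/3}$ for the first echo and as $\omega^{-10/3}$ for the others.

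## 1 Introduction

A compact object passing a massive black hole on an unbound orbit emits a burst of gravitational waves (GWs). In vacuum the burst is well understood, from the quadrupole approximation [1, 2] to high post-Newtonian (PN) order [3].

A black hole that grows adiabatically in a dark matter (DM) halo acquires a density spike [4], which affects the GWs of bound companions [5, 6]. Chowdhuri, Singh, Kangsabanik and Bhattacharyya [7] extended this study to hyperbolic encounters, computing fluxes and osculating elements under the spike's potential, dynamical friction and accretion. Cheng, Cao and Tang [8] added PN forces and accretion disks and constructed waveforms numerically. Both works prescribe the DM density and let only the two compact bodies radiate.

The idea that a perturbed environment radiates is known from fluid models. Cardoso et al. [9] coupled GWs to a fluid halo with prescribed sound speeds and computed fluxes for circular orbits. Eytan, Desjacques and Buehler [10] computed the emission of an acoustic wake in an isothermal sphere. More recently, the force of a wake has been formulated as a self-force [11, 12], and the magnetic Love number of a collisionless halo has been obtained from kinetic theory [13]. To our knowledge, the radiation of a collisionless spike crossed by a body has not been calculated.

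We carry out that calculation here. The framework is the standard linear response theory of stellar dynamics [14, 15]. The new step is the exact evaluation of the response, Eq. (3.14). It has a precedent in Kramers' dipole bremsstrahlung formula, where an integral over angular momentum reduces to its endpoint [16].

Sec. 2 sets up the orbit and the order counting, and Sec. 3 derives the response of the spike. Sec. 4 gives the waveform and flux, and Sec. 5 the echoes. Sec. 6 treats the orbital elements, and Sec. 7 concludes.

*Notation and conventions:* We set $G=1$. Angular brackets on indices denote the symmetric trace-free part, so $N^{\langle ij\rangle}=N^iN^j-\delta^{ij}/3$ for a unit vector. Fourier transforms are $\int dt\,e^{i\omega t}$, and $i^\nu=e^{i\pi\nu/2}$.

## 2 Hyperbolic orbits and order counting

Let the primary have mass $M$ and the secondary mass $m=qM$, with $q\ll1$. The secondary is at $\mathbf R=R\mathbf N$ relative to the primary. In vacuum, with speed $v_0$ at infinity and impact parameter $b$,

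$$
\dot R^2=v_0^2+\frac{2M}{R}-\frac{b^2v_0^2}{R^2},\qquad e^2=1+\frac{b^2v_0^4}{M^2}. \tag{2.1}
$$

At leading PN order, the strain at distance $d$ and the radiated power are

$$
h_{ij}=\frac{2}{c^4d}\,\ddot Q_{ij}^{\rm TT},\qquad P_{\rm GW}=\frac{1}{5c^5}\dddot Q_{ij}\dddot Q_{ij},\qquad Q_{ij}=mR^2N^{\langle ij\rangle}+Q^{\rm DM}_{ij}, \tag{2.2}
$$

where $Q^{\rm DM}_{ij}$ is the quadrupole moment of the spike.

Let $M_d(R)$ be the DM mass inside $R$, and suppose $\epsilon=M_d/M\ll1$ during the burst. Three effects change $Q_{ij}$:

- The static potential of the spike changes the orbit at relative order $\epsilon$.
- The secondary displaces DM of mass $\sim M_d$ by a distance $\sim qR$. Thus $Q^{\rm DM}\sim qM_dR^2=\epsilon\,mR^2$, which is also of relative order $\epsilon$.
- Dynamical friction gives an acceleration $4\pi m\rho\ln\Lambda/|\dot{\mathbf R}|^2$ [17]. Since $|\dot{\mathbf R}|^2>2M/R$, its relative order is at most $q\epsilon\ln\Lambda$.

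Refs. [7, 8] keep the first and third effects but not the second. We keep everything of relative order $\epsilon$ and drop orders $q\epsilon$ and $\epsilon^2$. The known vacuum corrections in $q$ and $1/c$ can be added separately.

## 3 Model for the response of the DM spike

### 3.1 Linear response

The unperturbed spike has an isotropic mass distribution function $f(\mathcal E)$, where $\mathcal E=M/r-v^2/2=M/2a>0$ and $f(0)=0$. Our main example is the power law [6]

$$
\rho=\rho_{sp}\Big(\frac{r_{sp}}{r}\Big)^{\alpha},\qquad f=f_0\,\mathcal E^{\alpha-3/2},\qquad f_0=\frac{\rho_{sp}\,\Gamma(\alpha+1)}{(2\pi)^{3/2}\,\Gamma(\alpha-\frac12)}\Big(\frac{r_{sp}}{M}\Big)^{\alpha}, \tag{3.1}
$$

with $2<\alpha<3$. The derivation in this section does not use this form.

At our order, unperturbed DM particles follow Kepler ellipses. The perturbing potential is $\Phi=-m/|\mathbf x-\mathbf R|$. The acceleration of the primary adds a purely dipolar potential, which induces no quadrupole in a spherical background.

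The linearized Boltzmann equation has the solution

$$
\delta f=-f'(\mathcal E)\int_{-\infty}^t ds\;\mathbf v\cdot\nabla\Phi ,
$$

integrated along unperturbed orbits. Multiply by $x^{\langle ij\rangle}$ and integrate over phase space. By Liouville's theorem we may label each orbit by its phase-space point $(\mathbf x,\mathbf v)$ at time $s$. An integration by parts along the Kepler flow then gives

$$
Q^{\rm DM}_{ij}(t)=m\int_{-\infty}^t ds\;K\big(R(s),t-s\big)\,N^{\langle ij\rangle}(s), \tag{3.2}
$$

$$
K(R,\tau)\,N^{\langle ij\rangle}=-\partial_\tau\int d^3x\,d^3v\;f'(\mathcal E)\,\frac{x^{\langle ij\rangle}(\tau)}{|\mathbf x-\mathbf R|}. \tag{3.3}
$$

Here $\mathbf x(\tau)$ is the Kepler orbit starting from $(\mathbf x,\mathbf v)$.

Write $\mathbf x=r\mathbf n$ and $\eta=\mathbf x\cdot\mathbf v$. After integrating over the azimuth of $\mathbf v$ about $\mathbf n$, the velocity measure is $2\pi\,d\mathcal E\,d\eta/r$, with $|\eta|\le\eta_0\equiv rv$. Define

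$$
y=|\mathbf x(\tau)|,\qquad p=\big(\mathbf n\cdot\mathbf x(\tau)\big)^2-\frac{y^2}{3},\qquad T(r,\tau;\mathcal E)=\int_{-\eta_0}^{\eta_0}p\,d\eta .
$$

By axial symmetry, the velocity integral in (3.3) equals $(3\pi/r)\,n^{\langle ij\rangle}\int d\mathcal E\,f'\,T$. The integral over $\mathbf n$ selects the quadrupole of $1/|\mathbf x-\mathbf R|$, so

$$
K=-\frac{12\pi^2}{5}\int d\mathcal E\,f'\int_0^{2a}dr\;r\,\frac{r_<^2}{r_>^3}\,\partial_\tau T, \tag{3.4}
$$

where $r_<=\min(r,R)$ and $r_>=\max(r,R)$.

### 3.2 Reduction to radial orbits

The endpoints $\eta=\pm\eta_0$ are the outgoing and ingoing radial orbits. As limits of thin ellipses, they rebound at the centre. Write $[\![Y]\!]=Y|_{\eta_0}-Y|_{-\eta_0}$. We will prove that, at fixed $\mathcal E$,

$$
\partial_\tau\partial_r\big(r^2T\big)=\frac{2M}{3}\Big\{3[\![y^2]\!]-r\,\partial_r[\![y^2]\!]-8r[\![y]\!]\Big\}. \tag{3.5}
$$

Choose units $M=a=1$ and put $\xi=1-r$. Then $\eta_0^2=1-\xi^2=r+r\xi$, and the squared angular momentum is $\ell^2=\eta_0^2-\eta^2$. Let $\Delta$ be the increase in eccentric anomaly, with $\sigma=\sin\Delta$ and $\chi=1-\cos\Delta$. The Kepler solution is [18]

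$$
\tau=\Delta-\xi\sigma+\eta\chi,\qquad y=\frac{d\tau}{d\Delta}=r+\eta\sigma+\xi\chi,\qquad \mathbf n\cdot\mathbf x(\tau)=y-\frac{\ell^2\chi}{r}. \tag{3.6}
$$

We verify (3.5) for each Fourier harmonic $k$ in $\tau$. For $k=0$ both sides vanish, because the two radial orbits differ only by a time shift. For $k\ne0$, put $\kappa=ik$ and

$$
\langle Y\rangle=\frac1{2\pi}\int_0^{2\pi}d\Delta\;Y e^{-\kappa\tau}.
$$

The $k$-th Fourier coefficient of a periodic function $Y$ is then $\hat Y=\langle yY\rangle=\langle\partial_\Delta Y\rangle/\kappa$. Introduce

$$
W=\langle1\rangle,\quad S=\langle\sigma\rangle,\quad X=\langle\chi\rangle,\quad V=\eta(W-X)+\xi S,\quad P=V+\eta W .
$$

Since $\partial_\Delta y=\eta(1-\chi)+\xi\sigma$ and $\partial_\Delta^2y=1-y$, we have

$$
V=\kappa\,\hat y,\qquad W=\tfrac12\kappa^2\,\widehat{y^2}. \tag{3.7}
$$

These functions obey four relations:

$$
\begin{aligned}
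&\text{(a)}\ \ \partial_\eta W=-\kappa X, &&\text{(b)}\ \ \eta S=-rW-\xi X,\\
&\text{(c)}\ \ \partial_\eta P=W+\kappa rS, &&\text{(d)}\ \ \partial_rS=\partial_\eta(2W-X).
\end{aligned} \tag{3.8}
$$

Relations (a) and (d) follow from $\partial_\eta\tau=\chi$, $\partial_r\tau=\sigma$ and $\sigma^2=2\chi-\chi^2$. Relation (b) is $\langle y\rangle=0$. Relation (c) is $\kappa\langle y\sigma\rangle=W-X$, whose left side equals $\kappa rS-\eta\,\partial_\eta(2W-X)-\xi\,\partial_\eta S$.

By (3.6), $p=\frac23y^2-2\ell^2y\chi/r+\ell^4\chi^2/r^2$. Using $\partial_\Delta(y\chi)=2y\sigma-r\sigma-\eta\chi$, we find

$$
\kappa\hat p=\frac{4W}{3\kappa}-\frac{2\ell^2}{r}\Big\{\frac{2(W-X)}{\kappa}-rS-\eta X\Big\}-\frac{2\ell^4}{\kappa r^2}\,\partial_\eta S .
$$

Now integrate over $\eta$, writing $W_j=\int\eta^jW\,d\eta$ and $S_0=\int S\,d\eta$. Integrations by parts using (a) and (b) leave no boundary terms, because $\ell=0$ at the endpoints. The result is

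$$
\kappa^2\hat T=\frac43W_0+\frac{6\eta_0^2W_0-10W_2}{r}-\frac{8(r+2\xi)}{\kappa r^2}W_1+2\kappa\int\ell^2S\,d\eta . \tag{3.9}
$$

To eliminate the last term, multiply (c) by $\ell^2$ and integrate. Relation (b) gives $\eta P=(2\eta^2-r\xi)W-(1-\ell^2)X$, and hence

$$
\kappa r\int\ell^2S\,d\eta=5W_2-(\eta_0^2+2r\xi)W_0+\frac{2[\![W]\!]-4W_1}{\kappa}.
$$

On substitution in (3.9), $W_2$ cancels:

$$
\kappa^2\hat T=\frac{16}{3}W_0+\frac{4[\![W]\!]}{\kappa r}-\frac{16W_1}{\kappa r^2}. \tag{3.10}
$$

Next, the integral of (c) is $W_0=[\![P]\!]-\kappa rS_0$. Together with (a), it gives $\int P\,d\eta=2W_1+S_0-[\![V]\!]/\kappa$. Multiplying (c) by $\eta$ and integrating therefore yields

$$
3W_1=\kappa r^2W_0-S_0+[\![\,rW+(\eta+\kappa^{-1})V\,]\!].
$$

On substitution in (3.10), $W_0$ cancels as well:

$$
\kappa^3r^2\hat T=\frac43\Big\{4S_0-[\![\,rW+4(\eta+\kappa^{-1})V\,]\!]\Big\}. \tag{3.11}
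$$

Finally we differentiate in $r$. At either endpoint $d\eta/dr=\xi/\eta$, so (d) gives

$$
\frac{dS_0}{dr}=[\![\,2W-X+\xi S/\eta\,]\!]=[\![\,W+V/\eta\,]\!]. \tag{3.12}
$$

Changing the starting radius of a radial orbit by $dr$ shifts its time by $r\,dr/\eta$. By (3.7), $d/dr$ therefore multiplies the endpoint values of $W$ and $V$ by $\kappa r/\eta$. The terms in $V/\eta$ cancel because $r+\xi=1$, leaving

$$
\kappa^3\partial_r(r^2\hat T)=\frac43\Big\{3[\![W]\!]-r\,\partial_r[\![W]\!]-4\kappa r[\![V]\!]\Big\}. \tag{3.13}
$$

By (3.7), this is the $k$-th harmonic of (3.5). Dimensional analysis restores the factor $M$, which completes the proof.

### 3.3 The response kernel

Define $g=5/(6R)-r^2/(2R^3)$ for $r<R$ and $g=R^2/(3r^3)$ for $r>R$. This function is continuous and satisfies $r\,r_<^2/r_>^3=-r^2\partial_rg$.

Integrate (3.4) by parts, insert (3.5), and integrate the term $\partial_r[\![y^2]\!]$ by parts again. There are no boundary terms, since $r^2T$ and $r[\![y^2]\!]$ vanish at $r=0$ and $r=2a$. We obtain our main result:

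$$
\boxed{\;K(R,\tau)=\frac{8\pi^2M}{15}\int_0^\infty d\mathcal E\,f'(\mathcal E)\int_0^{M/\mathcal E}dr\,\Big\{B\,(y_+-y_-)-A\,(y_+^2-y_-^2)\Big\}\;} \tag{3.14}
$$

Here $y_\pm$ is the radius, after time $\tau$, of the radial orbit with binding energy $\mathcal E$ launched outward or inward from $r$. The weights $A=12g+3r\partial_rg$ and $B=24rg$ are

$$
(A,B)=\begin{cases}\Big(\dfrac{10}{R}-\dfrac{9r^2}{R^3},\ \ \dfrac{20r}{R}-\dfrac{12r^3}{R^3}\Big), & r<R,\\[3mm] \Big(\dfrac{R^2}{r^3},\ \ \dfrac{8R^2}{r^2}\Big), & r>R.\end{cases} \tag{3.15}
$$

*Only radial orbits appear in (3.14), yet it is the exact linear response of particles of all angular momenta.*

As a check, take $\tau\to0$, where $y_\pm\simeq r\pm v\tau$. We have $B-2rA=6r^3/R^3$ inside $R$ and $6R^2/r^2$ outside, and $4\pi\int f'v\,d\mathcal E=-r^2\rho'(r)/M$. Therefore

$$
K(R,0)=0,\qquad \partial_\tau K(R,0)=\frac{2I(R)}{R^3},\qquad I(R)=4\pi\int_0^R\rho\,r^4dr . \tag{3.16}
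$$

This agrees with the direct calculation for an impulsive kick, $2\int d^3x\,\rho\,x^{\langle i}\partial^{j\rangle}|\mathbf x-\mathbf R|^{-1}=2I\,N^{\langle ij\rangle}/R^3$.

### 3.4 A secondary outside the spike

If every populated orbit has $2a<R$, the radial integral can be done explicitly. In units $M=a=1$,

$$
\int_0^2 dr\,r^j[\![y^l]\!]=-\frac{1}{j+1}\,\partial_\tau\oint dt\;y^{j+1}(t)\,y^l(t+\tau).
$$

With $J=J_k(k)$ and $J'=J_k'(k)$, the Fourier coefficients of $y,y^2,y^3,y^4$ on a radial orbit starting at the centre are

$$
-\frac{J'}{k},\qquad-\frac{2J}{k^2},\qquad-\frac{6J'}{k^3},\qquad\frac{20J'}{k^3}-\frac{24J}{k^4}.
$$

The first two are the classical Bessel expansions of Kepler motion. The others follow from $d^2y^j/dt^2=j(2j-3)y^{j-3}-j(j-1)y^{j-2}$. The $1/R$ terms in (3.14) cancel, and with $\Omega=\sqrt{M/a^3}$ we find

$$
K=\frac{128\pi^3M}{5R^3}\int d\mathcal E\,f'\,a^5\sum_{k\ge1}w_k\sin k\Omega\tau,\qquad w_k=\frac{5J'^2}{k^3}-\frac{3JJ'}{k^4}. \tag{3.17}
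$$

This is the response of the spike to an external quadrupolar tide of any time dependence.

## 4 Calculation of the waveform and flux

### 4.1 Arbitrary eccentricity

Differentiating (2.2) and (3.2) twice and using (3.16) gives the waveform through first order in the spike mass:

$$
\begin{aligned}
\frac{\ddot Q_{ij}}{m}={}&2\dot R^{\langle i}\dot R^{j\rangle}-\frac{2(M+M_d)}{R}N^{\langle ij\rangle}\\
&+\frac{2I(R)}{R^3}N^{\langle ij\rangle}+\int_{-\infty}^tds\;\partial_\tau^2K\big(R(s),t-s\big)N^{\langle ij\rangle}(s).
\end{aligned} \tag{4.1}
$$

The first line is the frozen-spike waveform, evaluated on the orbit in the static potential. The second line is the radiation of the spike, and may be evaluated on the vacuum hyperbola. The flux follows from (2.2).

For the power law (3.1), the kernel obeys the bound

$$
|\partial_\tau^2K(R,\tau)|\le C_\alpha\,M_d(R)\,M^{1/2}R^{-5/2}\qquad\text{for all }\tau . \tag{4.2}
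$$

To see this, let $U$ be the quadrupolar part of $1/|\mathbf x-\mathbf R|$. By (3.3), $\partial_\tau^2K$ is the correlation of $\partial_\tau^2x^{\langle ij\rangle}(\tau)$ with $\mathbf v\cdot\nabla U$. Apply the Cauchy–Schwarz inequality on each energy shell:

- The shell has weight of order $M_d(a)\,da/M$, and its radial probability density is $O(r^{3/2}a^{-5/2})$.
- The first factor is $O(M/y)$, so its rms value is $O(M/a)$.
- The rms value of the second factor is $O(\sqrt{Ma}/R^3)$ for $a<R$, and $O\big(M^{1/2}R^{-5/2}(R/a)^{5/4}\big)$ for $a>R$.

Since $M_d\propto a^{3-\alpha}$, the integral over $a$ converges at both ends and gives (4.2). Consequently *the waveform (4.1) is finite without an inner or outer cutoff.*

### 4.2 Fast encounters

For $e\gg1$ the path is nearly straight. By (4.2), the integral in (4.1) is $O(e^{-1/2})$ relative to $M_d(b)/b$, uniformly in time. Also $I=M_dR^2(3-\alpha)/(5-\alpha)$, so the local DM terms combine into $-2\lambda M_dN^{\langle ij\rangle}/R$, where

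$$
\lambda=\frac{2}{5-\alpha}. \tag{4.3}
$$

A frozen spike corresponds to $\lambda=1$.

Let $\mathbf v_0$ be the velocity along the straight line. Differentiating the local terms once more, with $\ddot{\mathbf R}=-(M+M_d)\mathbf N/R^2$, gives

$$
\dddot Q_{ij}=-\frac{2m}{R^2}\big(M\mathcal X_{ij}+M_d\,\mathcal Y_{ij}\big),
$$

$$
\mathcal X_{ij}=4v_0^{\langle i}N^{j\rangle}-3\dot RN^{\langle ij\rangle},\qquad \mathcal Y_{ij}=2(1+\lambda)v_0^{\langle i}N^{j\rangle}-\lambda\alpha\dot RN^{\langle ij\rangle}.
$$

The contractions are

$$
\mathcal X_{ij}\mathcal X_{ij}=8v_0^2-\tfrac{22}{3}\dot R^2,\qquad \mathcal X_{ij}\mathcal Y_{ij}=4(1+\lambda)v_0^2-\tfrac13\big(8+8\lambda+2\lambda\alpha\big)\dot R^2 .
$$

Put $R=b/\cos\psi$ and $\dot R=v_0\sin\psi$. The vacuum term integrates to the known value $E_{\rm vac}=37\pi m^2M^2v_0/(15b^3c^5)$ [1]. The cross term carries the weight $\cos^{\alpha-1}\psi$, whose integral is $\sqrt\pi\,\Gamma(\frac\alpha2)/\Gamma(\frac{\alpha+1}2)$ and under which $\sin^2\psi$ has mean $1/(\alpha+1)$. The DM correction to the radiated energy is therefore

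$$
\frac{\delta E_{\rm GW}}{E_{\rm vac}}=\frac{M_d(b)}{M}\,\frac{8\,\Gamma(\frac\alpha2)}{37\sqrt\pi\,\Gamma(\frac{\alpha+3}2)}\Big\{6\alpha+2+\lambda(5\alpha+2)+O(e^{-1/2})\Big\}. \tag{4.4}
$$

The error estimate follows by moving one time derivative from the nonlocal term onto the vacuum quadrupole.

As a check, the formal limit $\alpha\to3$ puts all the DM at the centre. Equation (4.4) then gives $2M_d/M$, as $E_{\rm vac}\propto M^2$ requires.

For $\alpha=7/3$ the braces equal $105/4$, against $89/3$ for a frozen spike. *Over the range $2.25\le\alpha\le2.5$ used in [7], freezing the spike overestimates the DM correction by 10–14%.*

## 5 Signatures in the GW signal

The frozen-spike waveform is smooth in time, so any smoothly windowed part of it has a spectrum falling faster than every power of $\omega$. We now show that this fails for $\ddot Q^{\rm DM}_{ij}$ at a discrete set of times. We use the profile (3.1) and allow any $e>1$.

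### 5.1 Origin of the singularities

Label a radial orbit launched from $r$ at time $s$ by the eccentric anomaly $\theta$ that it covers before a given passage through the centre. For the $(n+1)$-th passage, $2\pi n<\theta<2\pi(n+1)$, and the first half of this interval describes ingoing launches. The binding energy and the time of passage are

$$
\mathcal E=\frac{M(1-\cos\theta)}{2r},\qquad \Theta=s+\gamma(\theta)\sqrt{\frac{r^3}{M}},\qquad \gamma=\frac{\theta-\sin\theta}{(1-\cos\theta)^{3/2}}. \tag{5.1}
$$

In these variables, $\int d\mathcal E\,[\![Y]\!]=-\int d\theta\,(M\sin\theta/2r)\,Y$.

Insert (3.14) in (3.2), and split the integral smoothly into parts away from and near $r=R(s)$. In the first part put $s=t-\tau$. Then $t$ enters only through $\mathbf R(t-\tau)$, on which the integrand depends smoothly, so this part is smooth.

In the second part keep $s$ as the variable. The upper limit $s=t$ is harmless, since the particles are then far from the centre. The only nonsmooth dependence on $t$ is at a passage, where

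$$
y=(9M/2)^{1/3}\,|t-\Theta|^{2/3}\big\{1+O(|t-\Theta|^{2/3})\big\}, \tag{5.2}
$$

and the braces contain a power series in $|t-\Theta|^{2/3}$. For $t$ in a bounded window, only finitely many $n$ and a bounded range of $s$ contribute, because $R^{3/2}$ grows faster than $|s|$.

Let $H_{ij}(\omega)$ be the Fourier transform of $\ddot Q^{\rm DM}_{ij}$ times a smooth window, and take $\omega\to+\infty$. The time integral is evaluated with [19]

$$
\int dt\,e^{i\omega t}|t|^\nu=-2\,\Gamma(1+\nu)\sin\frac{\pi\nu}{2}\;\omega^{-1-\nu}.
$$

The first correction to $y^2$ in (5.2) is proportional to $(t-\Theta)^2$ and does not contribute.

The remaining integral has phase $\omega\Theta$. Since $1/u\equiv\partial_r\Theta>0$, repeated integration by parts in $r$ leaves only the discontinuities at $r=R$. By (3.15), the first of these are a jump of $15/R^2$ in $\partial_rA$ and a jump of $120/R^2$ in $\partial_r^2B$. They come with factors $(iu/\omega)^2$ and $(iu/\omega)^3$. With the window at $t=\Theta$ understood, we obtain

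$$
H_{ij}=\int ds\,d\theta\;\frac{M\sin\theta}{2R}\,f'(\mathcal E)\;\mathcal A(R,u)\,N^{\langle ij\rangle}(s)\,e^{i\omega\Theta}\Big|_{r=R(s)}, \tag{5.3}
$$

$$
\mathcal A=-8\sqrt3\,\pi^2\,\Gamma(\tfrac73)\Big(\frac{9M}{2}\Big)^{2/3}\frac{mMu^2}{R^2\,\omega^{7/3}}\left\{1-8i\,\frac{\Gamma(\frac53)}{\Gamma(\frac73)}\,u\Big(\frac{2}{9M\omega}\Big)^{1/3}+O(\omega^{-1})\right\}. \tag{5.4}
$$

### 5.2 Arrival times and amplitudes

Power-law contributions to (5.3) come only from stationary points of the phase, including those on the edge $\theta=0$. Differentiation gives

$$
\gamma'=\frac{3\sin\theta\;Z(\theta)}{2(1-\cos\theta)^{5/2}},\qquad Z=\frac{4\tan\frac\theta2+\sin\theta}{3}-\theta,\qquad Z'=\frac23\Big(\sec\frac\theta2-\cos\frac\theta2\Big)^2 .
$$

On $(2\pi n,2\pi n+\pi)$, the function $Z$ increases from $-2\pi n$ to $+\infty$. On the rest of the period $\gamma'>0$. Thus for each $n\ge1$ there is exactly one stationary point $\theta_n$, given by

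$$
3\theta_n=4\tan(\theta_n/2)+\sin\theta_n . \tag{5.5}
$$

This is a radial case of the minimum-time condition in Lambert's problem [18]. For $n=0$ the minimum is at the edge, $\theta_0=0$. In all cases

$$
\gamma(\theta_n)=\frac{2}{3\sqrt{1+\cos\theta_n}},
$$

and for $n\ge1$ we also have $\gamma''(\theta_n)=\frac34\gamma(\theta_n)$.

Stationarity in $s$ requires $\dot R=-u$. By (2.1), this happens at exactly one time $s_n$, on the incoming leg, at the radius $R_n$ satisfying

$$
v_0^2R_n^2+M(1-\cos\theta_n)R_n=b^2v_0^2,\qquad u_n^2=\frac{M(1+\cos\theta_n)}{R_n}. \tag{5.6}
$$

The singular times are therefore

$$
t_n=s_n+\frac{2R_n}{3u_n},\qquad n=0,1,2,\dots \tag{5.7}
$$

At these points the second derivatives of the phase are

$$
\Theta_{ss}=\frac{v_0^2(R_n^2+b^2)}{2u_nR_n^3},\qquad\Theta_{s\theta}=0,\qquad\Theta_{\theta\theta}=\frac{R_n}{2u_n}\quad(n\ge1).
$$

For $n=0$ we have $R_0=b$ and $u_0=\sqrt{2M/b}$. There we integrate over $\mathcal E$ instead of $\theta$, using $f'\propto\mathcal E^{\alpha-5/2}$ and

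$$
\partial_{\mathcal E}\Theta\big|_{\mathcal E=0}=\int_0^b\Big(\frac{2M}{r}\Big)^{-3/2}dr=\frac{2b}{5u_0^3}.
$$

For a window equal to one near $t_n$ and excluding the other singular times, stationary phase gives

$$
\boxed{\;H^{(n)}_{ij}=\mathcal A(R_n,u_n)\left[\frac{4\pi i\,u_nR_n^3}{\omega v_0^2(R_n^2+b^2)}\right]^{1/2}\mathcal I_n\;N^{\langle ij\rangle}(s_n)\,e^{i\omega t_n}\;} \tag{5.8}
$$

with relative error $O(\omega^{-1})$, where

$$
\mathcal I_0=f_0\,\Gamma(\alpha-\tfrac12)\Big(\frac{5i\,u_0^3}{2b\,\omega}\Big)^{\alpha-3/2},\qquad
\mathcal I_{n\ge1}=\frac{M\sin\theta_n}{2R_n}\,f'(\mathcal E_n)\Big(\frac{4\pi i\,u_n}{\omega R_n}\Big)^{1/2}, \tag{5.9}
$$

and $\mathcal E_n=M(1-\cos\theta_n)/2R_n$. None of these amplitudes vanishes.

### 5.3 Inferences

- **Mechanism.** At time $s_n$ the secondary has the same radial velocity as a family of infalling particles. Kicks delivered over an interval of time then reach the centre together. We call the resulting features echoes.

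- **The first echo encodes the slope.** It comes from marginally bound particles kicked as the secondary crosses $R=b$. Its leading amplitude scales as
$$
|H^{(0)}|\propto\frac{m\,M_d(b)}{v_0}\Big(\omega\sqrt{b^3/M}\Big)^{-\alpha-4/3}.
$$

- **The later echoes have a universal index.** They obey $|H^{(n)}|\propto\omega^{-10/3}$, and each measures $f'$ at the single energy $\mathcal E_n$. Their coefficients contain the small factor $\sin\theta_n(1+\cos\theta_n)^{3/2}$, which falls as $n^{-4}$.

- **The arrival times depend only on the orbit.** They are independent of $\rho_{sp}$ and $\alpha$. At large $n$ their spacing tends to $\pi\sqrt{r_p^3/2M}$, where $r_p$ is the periastron distance.

These statements hold for the Newtonian, linearized model. In a real spike the singularities are rounded off, on scales that we only estimate. Emission at frequency $\omega$ comes from radii of order $(M/\omega^2)^{1/3}$, which must lie outside the capture region and any inner core. The edge of $f$ is sharp only to $\mathcal E\sim M/r_{sp}$, and linear theory fails within a distance $\sim m/|\dot{\mathbf R}|^2$ of the secondary. The power laws apply below the frequencies that resolve these scales.

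## 6 Calculation of the orbital elements

At order $\epsilon$ the secondary feels only the static potential, $-M/R-M_d/[(\alpha-2)R]$ for the profile (3.1). Conservation of energy and angular momentum fixes the orbit needed in (4.1), and gives the osculating eccentricity

$$
e_{\rm osc}^2=e^2+\frac{2b^2v_0^2}{(\alpha-2)M^2}\,\frac{M_d(R)}{R}. \tag{6.1}
$$

It rises until periastron and then returns to its initial value. This elementary fact is consistent with the conservation checks in [8]. It means that the decrease of eccentricity attributed to the potential in [7] cannot be a net effect.

Energy transfer to the spike begins at order $q\epsilon$. When the secondary stays outside the spike, a local friction law gives no transfer, whereas (3.17) determines its quadrupolar part. We follow the method used for stellar tides [20].

With $\mathcal S_{ij}=N^{\langle ij\rangle}/R^3$, the interaction energy is $-\frac32m\,Q^{\rm DM}_{ij}\mathcal S_{ij}$. The work done on the spike is thus $\frac32m\int\dot Q^{\rm DM}_{ij}\mathcal S_{ij}\,dt$. Inserting (3.2) and (3.17) and symmetrizing the double time integral gives

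$$
\Delta E_{\rm spike}=\frac{96\pi^3}{5}Mm^2\int d\mathcal E\,f'\,a^5\sum_{k\ge1}k\Omega\,w_k\,\big|\tilde{\mathcal S}_{ij}(k\Omega)\big|^2, \tag{6.2}
$$

where $\tilde{\mathcal S}_{ij}$ is the Fourier transform of $\mathcal S_{ij}$ along the hyperbola.

## 7 Conclusion

We have obtained the quadrupole waveform of a small-mass-ratio hyperbolic encounter through first order in the mass of an isotropic collisionless spike. *The radiation of the spike is as large, parametrically, as the effect of its potential, and it exceeds the effect of dynamical friction by a factor of order $1/(q\ln\Lambda)$.* It is given by the kernel (3.14). It changes the radiated energy according to (4.4), and it produces the echoes (5.8), which frozen-spike models lack.

The result has several limits. At moderate eccentricity the radiated energy remains a quadrature, which we have not evaluated numerically. We have not computed the $O(q\epsilon)$ force on a secondary inside the spike, which involves all multipoles. The effects are also small. For $M=10^3M_\odot$, $\rho_{sp}=226\,M_\odot/{\rm pc}^3$, $r_{sp}=0.54$ pc and $\alpha=7/3$, one has $\epsilon\approx3\times10^{-6}$ at $R=100M/c^2$, and we make no claim of detectability.

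Equations (3.2) and (3.14) do not assume a hyperbolic path, so they also apply to bound orbits for as long as the response stays linear. Extending (3.5) to higher multipoles and to relativistic spikes are natural next steps.

## References

[1] M. Turner, Astrophys. J. **216**, 610 (1977).

[2] L. De Vittori, P. Jetzer and A. Klein, Phys. Rev. D **86**, 044017 (2012).

[3] G. Cho, A. Gopakumar, M. Haney and H. M. Lee, Phys. Rev. D **98**, 024039 (2018).

[4] P. Gondolo and J. Silk, Phys. Rev. Lett. **83**, 1719 (1999).

[5] K. Eda, Y. Itoh, S. Kuroyanagi and J. Silk, Phys. Rev. Lett. **110**, 221101 (2013).

[6] B. J. Kavanagh, D. A. Nichols, G. Bertone and D. Gaggero, Phys. Rev. D **102**, 083006 (2020).

[7] A. Chowdhuri, R. K. Singh, K. Kangsabanik and A. Bhattacharyya, "Gravitational radiation from hyperbolic encounters in the presence of dark matter," arXiv:2306.11787.

[8] Y.-Z. Cheng, Y. Cao and Y. Tang, "Effects of black hole environments on extreme mass-ratio hyperbolic encounters," arXiv:2411.03095.

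[9] V. Cardoso, K. Destounis, F. Duque, R. Panosso Macedo and A. Maselli, "Gravitational waves from extreme-mass-ratio systems in astrophysical environments," arXiv:2210.01133.

[10] G. Eytan, V. Desjacques and R. Buehler, "Acoustic wake in an isothermal profile: dynamical friction and gravitational wave emission," arXiv:2405.18117.

[11] S. Datta, "Dynamical friction as environmental gravitational self-force," arXiv:2608.24800.

[12] J. Wilson-Gerow, "Renormalized dynamical friction in black-hole spacetimes," arXiv:2609.23192.

[13] "Magnetic tidal Love number of a black hole in a collisionless halo," arXiv:2612.49228.

[14] S. Tremaine and M. D. Weinberg, Mon. Not. R. Astron. Soc. **209**, 729 (1984).

[15] R. W. Nelson and S. Tremaine, Mon. Not. R. Astron. Soc. **306**, 1 (1999).

[16] H. A. Kramers, Phil. Mag. **46**, 836 (1923); L. D. Landau and E. M. Lifshitz, *The Classical Theory of Fields*, §70.

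[17] S. Chandrasekhar, Astrophys. J. **97**, 255 (1943).

[18] R. H. Battin, *An Introduction to the Mathematics and Methods of Astrodynamics* (AIAA, 1999).

[19] M. J. Lighthill, *Introduction to Fourier Analysis and Generalised Functions* (Cambridge University Press, 1958).

[20] W. H. Press and S. A. Teukolsky, Astrophys. J. **213**, 183 (1977).
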